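\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cont}{\mathit{Cont}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title{A No Go Theorem for Geometric Quantization without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Spin^c$ quantizations of a compact symplectic manifold form a vector bundle over the space of compatible almost complex structures for which the vanishing theorem holds. Ginzburg and Montgomery showed that this bundle has no natural projectively flat connection if one of the structures has continuous symmetries. We settle the existence problem for all compact integral symplectic manifolds. In dimension four and higher, the bundle has no projectively flat connection at all, natural or not, once its rank $N$ is at least two. The obstruction is the generator of $\pi_{2N}\UU(N)=\Z/N!$. At large levels, a natural projectively flat connection exists exactly for surfaces of positive genus. Near a K\"ahler structure, by contrast, symmetry is the only obstruction. We also answer the question of Ginzburg and Montgomery on whether the vanishing theorem holds uniformly in the structure.
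\end{abstract}

\maketitle

\section{Introduction}

Geometric quantization attaches a vector space to a symplectic manifold with the help of a polarization, and the classical system does not single one out. The result can be called canonical only if the spaces coming from different polarizations can be identified, at least up to scalars. These spaces form a vector bundle $E$, and an identification is a projectively flat connection on $E$. Such connections are known over some finite-dimensional families of polarizations, notably for tori and for moduli spaces of flat bundles \cite{ADW,Hi90}.

Ginzburg and Montgomery \cite{GM} asked for a connection over the space of all polarizations, invariant under Hamiltonian diffeomorphisms. They proved that there is none if some polarization has a continuous group of Hamiltonian symmetries acting non-trivially on its quantization. Their argument covers both K\"ahler and $\Spin^c$ quantization, but many manifolds have no such symmetries. The later work known to us either studies the curvature of a particular connection \cite{FU,Ch} or again relies on symmetry \cite{AR}.

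Here we solve the problem for $\Spin^c$ quantization, which is defined for every compact integral symplectic manifold. \emph{At large levels, a natural identification exists if and only if the manifold is a surface of positive genus.} In dimension four and higher the reason has nothing to do with naturality. The projectivization of $E$ is topologically non-trivial over a simply connected family, so the quantizations cannot even be identified continuously.

A global reason of this kind is needed. We show that near a K\"ahler structure without continuous symmetries a natural projectively flat connection does exist. Thus the hypothesis in \cite{GM} cannot be removed by any local argument.

The space $\CJ$ of compatible almost complex structures is contractible, so the obstruction may look impossible. However, $E$ is defined only where the Dirac operator has no odd kernel. At a fixed structure this holds at all high levels \cite{BU,MM}, and it is asked in \cite{GM} whether one bound on the level serves all structures. We show that in dimension four and higher it never does. A small sphere linking the set where vanishing fails then carries the complex tangent bundle of $S^{2N+1}$, where $N$ is the rank of $E$.

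The proof has two parts. First, we let the almost complex structure oscillate rapidly, with the symplectic form fixed. In the limit the Dirac operator acquires a potential, and iterating the process gives every odd Hermitian potential that annihilates forms of degree zero. Second, we find such a potential with exactly one odd zero mode, and show that the zero mode occurs transversally.

Several ideas come from elsewhere. Jumps in the kernel of a Dirac operator under changes of the Riemannian metric were found by Hitchin \cite{Hi74}; see also \cite{Ba,CSS}. The closest result for almost K\"ahler structures is that of Holt and Zhang \cite{HZ}, who computed jumps of $h^{0,1}$ on the Kodaira--Thurston manifold. Second order effects of a helical perturbation of a metric on the Dirac spectrum appear in \cite{DLV}, and producing brackets by oscillation is a standard device of control theory \cite{SL}. Choosing a zero mode first and solving for the potential goes back to Loss and Yau \cite{LY}. The transversality we verify is Arnold's hypothesis, as used by Colin de Verdi\`ere \cite{CdV}.

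\section{Flat Connections over Almost Complex Structures}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$. Let $L$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-2\pi i\omega$. Denote by $\CJ$ the space of smooth almost complex structures compatible with $\omega$, with the $C^\infty$ topology. For $J\in\CJ$ and a level $k\geq1$ put
$$
D_J=\sqrt2\,(\bar\p_J+\bar\p_J^*)\quad\text{on }\Omega^{0,*}(M;L^k).
$$
Since $d\omega=0$, this is also the canonical $\Spin^c$-Dirac operator \cite{Ga}. Its restrictions to even and odd forms are $D_J^+$ and $D_J^-$. The index of $D_J^+$ is the Riemann--Roch number $N=\RR(M,k\omega)$. On the open set
$$
\CJ_k=\{J\in\CJ\mid \ker D_J^-=0\}
$$
the quantizations $Q_J=\ker D_J^+$ form a vector bundle $E$ of rank $N$. For large $k$, the set $\CJ_k$ is non-empty and $N\geq2$.

Let $\Cont$ be the group of automorphisms of the Hermitian bundle with connection $(L,\nabla)$, covering arbitrary diffeomorphisms of $M$. Let $\Cont_0$ be its identity component, which covers the Hamiltonian group. Both act on $E$. By a projectively flat connection on $E$ we mean a flat $\PGL_N$-connection on the projectivization $PE$. Following \cite{GM}, we call it \emph{natural} if it is $\Cont_0$-invariant. Over an open set that is not invariant, this refers to the local action.

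\begin{theorem}\label{thm:main}
For all sufficiently large $k$, the following hold for the bundle $E\to\CJ_k$.
\begin{enumerate}
\item It has a natural projectively flat connection if and only if $M$ is a surface of positive genus.
\item It has a $\Cont$-invariant projectively flat connection if and only if $M$ is a two-torus.
\item If $\dim M\geq4$, it has no projectively flat connection over any path component of $\CJ_k$.
\end{enumerate}
\end{theorem}

The last assertion follows from a more precise result, valid at every level. Let $\Theta_N$ be the bundle over $S^{2N+1}\subset\C^{N+1}$ whose fiber at $b$ is $b^\perp$.

\begin{theorem}\label{thm:sphere}
Let $\dim M\geq4$, $k\geq1$ and $J_0\in\CJ_k$. Fix $\eps>0$ and a non-empty open set $O\subset M$. There is a continuous family $J_b\in\CJ$, parametrized by the closed unit ball of $\C^{N+1}$, such that:
\begin{enumerate}
\item $J_b=J_0$ outside $O$, and $\|J_b-J_0\|_{C^{1/2}}<\eps$;
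\item for $|b|=1$, the structure $J_b$ lies in the path component of $J_0$ in $\CJ_k$, and the pull-back of $E$ to this sphere is isomorphic to $\Theta_N$;
\item $J_b\notin\CJ_k$ for some $b$ in the ball.
\end{enumerate}
If $N\geq2$, then $PE$ is non-trivial over the sphere and has no flat connection there.
\end{theorem}

The next two theorems show the limits of this obstruction. The ``only if'' part of the first is the theorem of \cite{GM}.

\begin{theorem}\label{thm:local}
Let $J_0\in\CJ_k$ be integrable, with $L^k$ very ample. Then $E$ has a natural projectively flat connection over some neighborhood of $J_0$ if and only if $(M,\omega,J_0)$ has no non-zero Hamiltonian Killing vector field.
\end{theorem}

\begin{theorem}\label{thm:uniform}
Let $\alpha>1/2$. Every subset of $\CJ$ that is bounded in $C^\alpha$ is contained in $\CJ_k$ for all sufficiently large $k$.
\end{theorem}

\subsection*{Remarks}
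\begin{enumerate}
\item Redefining the quantization at the structures outside $\CJ_k$ does not help. Under the hypotheses of Theorem \ref{thm:sphere} with $N\geq 2$, the bundle $E$ has no extension to the contractible space $\CJ$. The obstruction is torsion and unstable, so neither Chern--Weil forms nor the $K$-theory class of the index detect it.

\item We now have an answer to the question in \cite{GM} about a bound independent of $J$. For integrable structures such a bound follows from Matsusaka's theorem. That theorem gives $H^q(M,L^k)=0$ for $q>0$ and $k\geq k_0$, with $k_0$ depending only on the Hilbert polynomial \cite{LM}. For almost complex structures in dimension four and higher there is no bound: by Theorem \ref{thm:sphere}, the complement of $\CJ_k$ is $C^{1/2}$-dense for every $k$. By Theorem \ref{thm:uniform} the exponent $1/2$ is optimal. It is the critical exponent of Young's integral \cite{Yo}, and the potential we construct is the area swept out by the oscillations.

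\item Our proof of Theorem \ref{thm:sphere} uses non-integrable structures. It does not decide the global problem over the integrable structures alone when $\dim M\geq4$.
\end{enumerate}

\section{Oscillating Structures and Potentials}\label{sec:osc}

In this section and the next, $n\geq2$. Let $B\subset\C^n$ be a ball centered at $0$, identified with a Darboux chart in $M$, and let $B'$ be a smaller concentric ball. Fix $J_1\in\CJ$ equal to the standard structure on $B$, and write $D=D_{J_1}$. Trivialize $L^k$ over $B$ so that the connection form is linear in the coordinates $z_j=x_{2j-1}+ix_{2j}$.

Let $S=S^+\oplus S^-$ be the space $\Lambda^{0,*}\C^n$, with its orthonormal basis $e_I$, $I\subset\{1,\dots,n\}$. Let $a_j^*$ be exterior multiplication by $d\bar z_j/\sqrt2$, let $a_j$ be its adjoint, and set
$$
\pi_j=a_j^*a_j,\qquad c_{2j-1}=a_j^*-a_j,\qquad c_{2j}=i(a_j^*+a_j).
$$
Then $c_\mu^*=-c_\mu$ and $c_\mu c_\nu+c_\nu c_\mu=-2\delta_{\mu\nu}$. On $B$, the operator $D$ differs from
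$$
D_0=\sum_\mu c_\mu\p_\mu=2\sum_j\bigl(a_j^*\p_{\bar z_j}-a_j\p_{z_j}\bigr)
$$
by a zeroth order term linear in $x$. Note that $D_0^2=-\Delta$.

Given $q\in C_c^\infty(B,\C^n)$, put $p_j=(1+|q_j|^2)^{1/2}$ and
$$
\bar\theta^j=p_j\,d\bar z_j-\bar q_j\,dz_j,\qquad
\bar Z_j=p_j\p_{\bar z_j}+q_j\p_{z_j}.
$$
Since $\theta^j\wedge\bar\theta^j=dz_j\wedge d\bar z_j$, the $\bar\theta^j$ span the $(0,1)$-forms of a structure $J(q)\in\CJ$, equal to $J_1$ outside the support of $q$. The $\bar Z_j$ are the dual frame. We use the unitary coframe $\bar\theta^j/\sqrt2$ to identify the $(0,*)$-forms of $J(q)$ with those of $J_1$. The volume form does not depend on $q$, so all the operators $D_{J(q)}$ are symmetric on the same Hilbert space.

For $j\neq l$ we have
$$
d\bar\theta^l(\bar Z_j,\bar Z_l)=p_l\bar Z_jp_l-q_l\bar Z_j\bar q_l=iA_l(\bar Z_j),
\quad\text{where } A_l=\Imm(\bar q_l\,dq_l).
$$
The other $(0,2)$-components of $d\bar\theta^l$ vanish. Therefore, on $B$,
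\begin{equation}\label{eq:dirac}
D_{J(q)}=\delta+\delta^*,\qquad
\delta=2\sum_ja_j^*\Bigl(\nabla_{\bar Z_j}+i\sum_{l\neq j}A_l(\bar Z_j)\pi_l\Bigr).
\end{equation}

Let $\CH$ be the real vector space of odd Hermitian endomorphisms of $S$ that annihilate $e_\emptyset$. A \emph{potential} is an element of $C_c^\infty(B',\CH)$. Operator norms are those of maps $W^{1,2}(M)\to L^2(M)$. Families are continuous in the $C^\infty$ topology, are parametrized by a compact metric space, and are supported in a fixed compact set.

\begin{proposition}\label{prop:approx}
Let $V_b$ be a family of potentials and $q_b$ a family in $C_c^\infty(B\setminus\overline{B'},\C^n)$. For every $\eps>0$ there are a family $q_b'\in C_c^\infty(B',\C^n)$ with $\|q'_b\|_{C^{1/2}}<\eps$ and a family $T_b$ of even bundle automorphisms such that
$$
\bigl\|D_{J(q_b+q_b')}T_b-(D_{J(q_b)}+V_b)\bigr\|<\eps .
$$
If $V_b=0$ for all $b$ near a given point $b_0$, we can take $q'_{b_0}=0$.
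\end{proposition}

The proof rests on an averaging lemma. Below, $y$ ranges over $(\R/2\pi\Z)^{2n}$, brackets $\langle\cdot\rangle$ denote the mean in $y$, and $D_y=\sum c_\mu\p_{y_\mu}$. The operator $D_y$ is invertible on smooth functions of mean zero.

\begin{lemma}\label{lem:avg}
Let $P$ be a first order operator on $M$ which equals $D_0$ plus a zeroth order term on $B'$. For large $\lambda$, let
$$
P_\lambda=P+\lambda^{1/2}Y(x,\lambda x)+Z(x,\lambda x)+R_\lambda .
$$
Here $Y(x,y)$ and $Z(x,y)$ are smooth odd endomorphisms with compact support in $x\in B'$, and $\langle Y\rangle=0$. The term $R_\lambda$ is a first order operator whose coefficients are uniformly $O(\lambda^{-1/2})$. Assume that $Y=0$ or $R_\lambda=0$. Put $X=-D_y^{-1}Y$ and $V=\langle Z+YX\rangle$. Then there are even automorphisms $T_\lambda$ with
$$
\|P_\lambda T_\lambda-(P+V)\|=O(\lambda^{-1/2}).
$$
The construction and the estimate hold in families.
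\end{lemma}

\begin{proof}
Let $X'=D_y^{-1}(V-Z-YX)$ and
$$
T_\lambda=1+\lambda^{-1/2}X(x,\lambda x)+\lambda^{-1}X'(x,\lambda x).
$$
This is invertible for large $\lambda$. Up to a first order operator with coefficients $O(\lambda^{-1/2})$,
$$
(P_\lambda-R_\lambda)T_\lambda=P+\lambda^{1/2}(D_yX+Y)+(D_yX'+YX+Z)=P+V .
$$
If $R_\lambda\neq0$, then $X=0$. In that case $T_\lambda$ is bounded in $C^1$, and $R_\lambda T_\lambda$ is an error of the same type.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Call a subspace $\CP\subset\CH$ \emph{attainable} if the proposition holds for potentials with values in $\CP$. We suppress $b$. Let $\chi$ be a real function with compact support in $B'$, equal to $1$ on the support of $V$. For the last assertion, choose $\chi$ to depend on $b$ and to vanish for $b$ near $b_0$. Then everything constructed from $\chi$ and $V$ below also vanishes near $b_0$.

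\emph{Step 1. The span $\CP_0$ of the elements $ic_\nu\pi_l$, with $\nu\notin\{2l-1,2l\}$, is attainable.}
Write $V=\sum f_{l\nu}\,ic_\nu\pi_l$ with real functions $f_{l\nu}$. Put
$$
u(t)=m^{-1/2}\sum_{s=1}^m2^{-s/2}\cos 2^st,\qquad
v(t)=m^{-1/2}\sum_{s=1}^m2^{-s/2}\sin 2^st .
$$
These functions have mean zero, and $\langle uv'\rangle=1/2$. Their $C^{1/2}$ norms are $O(m^{-1/2})$, as one sees by splitting the sum at $2^s\approx|t-t'|^{-1}$. Set
$$
h_l(x,y)=\sum_{\nu\neq2l-1,2l}\bigl(\chi(x)u(y_\nu)+if_{l\nu}(x)v(y_\nu)\bigr),
\qquad q'_l=\lambda^{-1/2}h_l(x,\lambda x).
$$
Then $\|q'\|_{C^{1/2}}=O(m^{-1/2})$ uniformly in $\lambda\geq1$. Fix $m$ so that this norm is less than $\eps$.

The function $h_l$ does not involve $y_{2l-1}$ or $y_{2l}$. Hence the divergence of $\bar Z_l$, which enters $\delta^*$, is $O(\lambda^{-1/2})$. Also
$$
A_l(\p_\nu)=\Imm(\bar h_l\,\p_{y_\nu}h_l)(x,\lambda x)+O(\lambda^{-1}).
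$$
By \eqref{eq:dirac}, the operator $D_{J(q+q')}$ has the form in Lemma \ref{lem:avg}, with $P=D_{J(q)}$, $Y=0$ and
$$
Z=\sum_l\sum_{\nu\neq2l-1,2l}\Imm(\bar h_l\,\p_{y_\nu}h_l)\,ic_\nu\pi_l .
$$
The mean of $\Imm(\bar h_l\p_{y_\nu}h_l)$ is $\chi f_{l\nu}(\langle uv'\rangle-\langle vu'\rangle)=f_{l\nu}$. So $\langle Z\rangle=V$, and it remains to take $\lambda$ large.

\emph{Step 2. Put $[A,A']_c=AcA'-A'cA$. If $\CP$ is attainable and $A,A'\in\CP$, then $\CP+\R[A,A']_{c_\mu}$ is attainable.}
Write $V=V'+f[A,A']_{c_\mu}$, where $V'$ takes values in $\CP$. Let
$$
Y=2\chi A'\cos y_\mu+fA\sin y_\mu .
$$
Then $X=c_\mu(2\chi A'\sin y_\mu-fA\cos y_\mu)$ and $\langle YX\rangle=f[A,A']_{c_\mu}$. The potential $V^\lambda=V'+\lambda^{1/2}Y(x,\lambda x)$ takes values in $\CP$. By Lemma \ref{lem:avg}, we can fix $\lambda$ so that $(D_{J(q)}+V^\lambda)T_\lambda$ is within $\eps/2$ of $D_{J(q)}+V$. Now apply the attainability of $\CP$ to $V^\lambda$, with an error small compared with the inverse of the norm of $T_\lambda$ on $W^{1,2}$. Composing the two automorphisms finishes the step.

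\emph{Step 3. These brackets generate $\CH$.}
Let $\CP\subset\CH$ be the smallest subspace that contains $\CP_0$ and is closed under the brackets of Step 2. It is reached in finitely many steps, so it is attainable. Its complexification $\CP_\C$ is closed under adjoints and under $[\cdot,\cdot]_c$ for $c=a_j$ or $a_j^*$. It contains $a_j^*\pi_l$ and $a_j\pi_l$ for $j\neq l$.

Suppose that $A=a_j^*\pi_lF$ lies in $\CP_\C$, where $F$ is a polynomial in the $\pi_r$ with $r\neq j,l$. For such $r$,
$$
[A,a_l\pi_r]_{a_l^*}=A\pi_l\pi_r-(1-\pi_l)\pi_rA=A\pi_r .
$$
By induction, $\CP_\C$ contains $a_j^*\pi_lF$ for every $F$. Thus it contains the matrix unit $|I\rangle\langle I'|$ whenever $I$ and $I'$ are non-empty and differ by one element. Call such sets adjacent.

The graph of non-empty sets is connected. Let $I,I'$ be non-empty, of opposite parity and not adjacent, and let $I,I_1,I_2,\dots,I'$ be a shortest path in this graph. Choose $c=a_j$ or $a_j^*$ taking $e_{I_2}$ to $\pm e_{I_1}$. Since $ce_I$ is orthogonal to $e_{I'}$,
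$$
\bigl[\,|I\rangle\langle I_1|\,,\,|I_2\rangle\langle I'|\,\bigr]_c=\pm|I\rangle\langle I'| .
$$
Induction on the length of the path shows that $\CP=\CH$.
\end{proof}

\section{The No Go Theorem}\label{sec:nogo}

We keep the notation of Section \ref{sec:osc} and assume that $J_1\in\CJ_k$. Put $Q=\ker D^+$, and let $S_0^+$ be the orthogonal complement of $e_\emptyset$ in $S^+$. A potential is determined by its restriction to $S^-$. Thus potentials form the complex vector space
$$
\CV=C_c^\infty\bigl(B',\Hom(S^-,S_0^+)\bigr).
$$

Three standard facts will be used. First, a solution of a Dirac equation with a smooth potential that vanishes on an open set vanishes on the whole connected domain \cite[Chapter 8]{BW}. Second, in $B$ the solutions are real analytic away from the support of the potential.

The third is finite-dimensional reduction. Let $P_0$ be Fredholm, and let $K$ be the orthogonal complement of its range. For $P$ near $P_0$ and $\eta\in\ker P_0$, there is a unique $\eta(P)\in\eta+(\ker P_0)^\perp$ with $P\eta(P)\in K$. Define
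$$
\Phi(P)\in\Hom(\ker P_0,K),\qquad \Phi(P)\eta=P\eta(P).
$$
The map $\Phi$ is smooth, $\Phi(P_0)=0$, and $d\Phi(\dot P)\eta$ is the projection of $\dot P\eta$ to $K$. The kernel and cokernel of $P$ are isomorphic to those of $\Phi(P)$, continuously in $P$ where their dimensions are constant.

Let $\CV_*\subset\CV$ be the set of $V$ for which $\ker(D^-+V)$ contains an element whose degree one component is not identically zero on $B\setminus\overline{B'}$.

\begin{lemma}\label{lem:mode}
The set $\CV_*$ is not empty.
\end{lemma}

\begin{proof}
We look for $f$ with values in $S_0^+$ and orthogonal to $Q$, such that the solution of $D^-\eta=f$ has no zeros on the support of $f$.

Restrict the elements of $Q$ to $B$ and project them to $S_0^+$. This gives a finite-dimensional space $\mathcal Y$ of analytic functions. Fix a norm on it. Choose $m\geq0$ so that elements of $\mathcal Y$ are determined by their $m$-jets at $0$, and put $p=2m+2$.

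We first build a model on $\C^n$. Put
$$
w=(z_1,z_2,\bar z_3,\dots,\bar z_n),\qquad F=\sum_j w_j^p,\qquad s=|x|^2 .
$$
Choose a smooth curve $\ell\colon(0,\infty)\to\C$ with nowhere vanishing derivative, equal to $p\log s$ for $s\leq1/4$ and to $(1-n)\log s$ for $s\geq1$. Such a curve exists because it may leave the real axis to turn around. Set
$$
v(s)=s^{-p}e^{\ell(s)},\qquad u=Fv(s),\qquad \psi=D_0(u\,e_{\{1,2\}}).
$$
The function $u$ equals $F$ for $s\leq1/4$ and $Fs^{1-n-p}$ for $s\geq1$. It is therefore harmonic outside the shell $A=\{1/2\leq|x|\leq1\}$. So
$$
f_0=D_0\psi=-(\Delta u)\,e_{\{1,2\}}
$$
is supported in $A$. It is the product of the harmonic polynomial $F$, a radial function and $e_{\{1,2\}}$. Hence it is orthogonal to all polynomials of degree less than $p$.

The spinor $\psi$ has no zeros for $x\neq0$. Indeed, $|\psi|^2=4\sum|\p u/\p w_j|^2$, and
$$
\frac{\p u}{\p w_j}=p\,w_j^{p-1}v+Fv'\bar w_j,\qquad
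\sum_jw_j\frac{\p u}{\p w_j}=F\,s\,v\,\ell' .
$$
At a zero of $\psi$ with $x\neq0$, the second identity gives $F=0$. The first then gives $w=0$, a contradiction. The degree one component of $\psi$ has coefficients $\pm2\p u/\p z_1$ and $\pm2\p u/\p z_2$, so it is non-zero somewhere in $1<|x|<2$.

Now we transplant the model to $M$ at a small scale $\tau$. Let $\chi\geq0$ be a non-zero smooth function supported in $A$. Define a Hermitian form on $\mathcal Y$ by
$$
\|y\|_\tau^2=\int\chi(x)|y(\tau x)|^2\,dx .
$$
By Taylor's formula and the choice of $m$, we have $\|y\|_\tau\geq c\,\tau^m|y|$ for small $\tau$. On the other hand,
$$
\int\bigl(f_0(x),y(\tau x)\bigr)\,dx=O(\tau^p|y|).
$$
Let $y_\tau\in\mathcal Y$ represent this functional with respect to the Hermitian form. Then $\|y_\tau\|_\tau=O(\tau^{p-m})$, and so $|y_\tau|=O(\tau^{p-2m})=O(\tau^2)$. The section
$$
f_\tau(x)=\tau^{-1}f_0(x/\tau)-\tau^{-1}\chi(x/\tau)\,y_\tau(x)
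$$
is supported in $\tau A$, takes values in $S_0^+$, and is orthogonal to $Q$. Its second term is uniformly $O(\tau)$.

Let $\eta_\tau$ solve $D^-\eta_\tau=f_\tau$. Let $\kappa$ be a fixed cutoff supported in $B$ and equal to $1$ near $0$. The section $\zeta_\tau=\eta_\tau-\kappa\,\psi(\cdot/\tau)$ satisfies
$$
|D^-\zeta_\tau|\leq C\tau+C\,1_B\,|\psi(\cdot/\tau)| .
$$
Fix $r>2n$. Since $\psi\in L^r(\C^n)$, the right hand side tends to zero in $L^r(M)$. The operator $D^-$ is elliptic and injective, so $\zeta_\tau\to0$ in $W^{1,r}$, and hence uniformly. Thus $\eta_\tau(\tau x)\to\psi(x)$ uniformly for $|x|\leq2$.

Fix a small $\tau$. Then $\eta_\tau$ has no zeros on $\tau A$, and
$$
V=-f_\tau\otimes\eta_\tau^*/|\eta_\tau|^2
$$
is a potential with $(D^-+V)\eta_\tau=0$. The degree one component of $\eta_\tau$ is analytic on the connected set $B\cap\{|x|>\tau\}$ and is not identically zero there. Hence $V\in\CV_*$.
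\end{proof}

\begin{lemma}\label{lem:trans}
There is $V\in\CV$ such that the kernel of $P=D^-+V$ is spanned by one element $\eta$, and the following holds. With $K=\ker(D^++V^*)$, the real-linear map
$$
(\dot q,W)\longmapsto\operatorname{pr}_K\,\frac{d}{dt}\Big|_{t=0}\bigl(D^-_{J(t\dot q)}+V+tW\bigr)\eta
$$
from $C_c^\infty(B\setminus\overline{B'},\C^n)\oplus\CV$ to $K$ is surjective.
\end{lemma}

\begin{proof}
Choose $V\in\CV_*$ with $d=\dim\ker P$ minimal, and take $\eta$ as in the definition of $\CV_*$. Then $\dim K=N+d$. Let $R$ be the complement in $B$ of a closed concentric ball which lies in $B'$ and contains the support of $V$. Choose a ball $U\subset R\cap B'$ on which $\eta$ has no zeros. Let $K'$ be the space of $S_0^+$-components of elements of $K$, restricted to $U$.

\emph{Step 1: $K'\neq0$.} Suppose that the $S_0^+$-component of $\varphi\in K$ vanishes on $U$. By analyticity $\varphi$ has degree zero on $R$, so it is a holomorphic section there. By Hartogs' theorem it extends to a holomorphic section $\sigma$ over $B$. Since $V^*$ annihilates forms of degree zero, $\sigma$ also solves $(D^++V^*)\sigma=0$. By unique continuation, $\varphi=\sigma$ on $B$. Hence $V^*\varphi=0$ and $\varphi\in Q$. As $\dim K>\dim Q$, this cannot happen for every $\varphi\in K$.

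\emph{Step 2: $d=1$.} Let $W\in\CV$ be supported in $U$, with $W\eta\perp K$. Solve $P\zeta=-W\eta$, and put
$$
\eta_t=\eta+t\zeta,\qquad V_t=V+tW-t^2\,(W\zeta)\otimes\eta_t^*/|\eta_t|^2 .
$$
For small $t$ we have $(D^-+V_t)\eta_t=0$ and $V_t\in\CV_*$. By minimality, the kernel still has dimension at least $d$. So $\Phi(D^-+V_t)=0$, and differentiation gives
\begin{equation}\label{eq:imp}
W\eta\perp K\ \Longrightarrow\ W\eta'\perp K\quad\text{for all }\eta'\in\ker P .
\end{equation}

Fix $\eta'\in\ker P$ and a non-zero $\varphi'\in K'$. Being analytic, $\varphi'$ is non-zero on a dense subset of $U$. If $\eta$ and $\eta'$ were linearly independent at some point of $U$, we could choose $W$ with $W\eta=0$ and $W\eta'=\chi\varphi'$, where $\chi\geq0$ is a bump function near that point. This contradicts \eqref{eq:imp}. Hence $\eta'=g\eta$ on $U$ for a smooth function $g$.

Every $\sigma\in C_c^\infty(U,S_0^+)$ has the form $W\eta$. So \eqref{eq:imp} says that $\sigma\perp K'$ implies $g\sigma\perp K'$. Since $K'$ is finite-dimensional, this means that $\bar gK'\subset K'$. Multiplication by $\bar g$ then has an eigenvector in $K'$, which forces $g$ to be constant. By unique continuation, $\eta'\in\C\eta$.

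\emph{Step 3: surjectivity.} Let $\varphi\in K$ be orthogonal to the image with respect to the real part of the inner product. Variations $W$ supported in $U$ show that the $S_0^+$-component of $\varphi$ vanishes on $U$. Thus $\varphi$ is a holomorphic section on $R$. By \eqref{eq:dirac},
$$
\frac{d}{dt}\Big|_{t=0}D_{J(t\dot q)}\varphi=2\sum_j\dot q_j\,(\nabla_{\p_{z_j}}\varphi)\,e_{\{j\}} .
$$
The operators $D_{J(q)}$ are symmetric, so this section is real-orthogonal to $\eta$ for every $\dot q$. Let $\eta_j$ be the coefficient of $e_{\{j\}}$ in $\eta$. We obtain $\bar\eta_j\nabla_{\p_{z_j}}\varphi=0$ on $B\setminus\overline{B'}$ for each $j$.

Some $\eta_j$ is not identically zero there, so by analyticity $\nabla_{\p_{z_j}}\varphi=0$ for that $j$. Also $\nabla_{\p_{\bar z_j}}\varphi=0$. The commutator of these two derivatives is a non-zero constant, because the curvature of $L^k$ is $-2\pi ik\omega$. Hence $\varphi$ vanishes on an open set, and therefore everywhere.
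\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We first make $J_0$ standard on a small ball in $O$. Choose Darboux coordinates in which $J_0$ equals the standard structure $J_{\rm st}$ at the origin. Write $J_0=e^\xi J_{\rm st}e^{-\xi}$, where $\xi(x)$ is symmetric and infinitesimally symplectic, and $\xi(0)=0$. Replace $\xi$ by $(1-t\chi(x/r))\xi$ for $0\leq t\leq1$, where $\chi$ is a cutoff equal to $1$ near $0$.

This changes $J_0$ by $O(r)$ in $C^0$, by $O(1)$ in $C^1$, and hence by $O(r^{1/2})$ in $C^{1/2}$. In the corresponding unitary frames, the leading coefficients of the Dirac operator change by $O(r)$. Its zeroth order term changes by a bounded amount on a ball of radius $O(r)$. By the H\"older and Sobolev inequalities, the change in operator norm tends to zero with $r$. For small $r$, the whole path therefore lies in $\CJ_k$. Its endpoint $J_1$ is standard on a ball $B\subset O$.

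Take $V$, $P$, $\eta$ and $K\cong\C^{N+1}$ from Lemma \ref{lem:trans}. Choose a real-linear right inverse $b\mapsto(q_b,W_b)$ of the map in that lemma, and put
$$
P_{z,b}=D^-_{J(q_b)}+zV+W_b,\qquad z\in\C,\ b\in K .
$$
Form the reduction $\Phi$ at $P=P_{1,0}$, and identify $\Hom(\C\eta,K)$ with $K$. Then $\Phi(P_{1,b})=b+O(|b|^2)$. Fix $\rho>0$ so small that, for $|b|\leq\rho$, the function $q_b$ is as small as we need in $C^{1/2}$, the operator $P_{0,b}$ is injective, and
$$
|\Phi(P_{1,b})-b|\leq\rho/4 .
$$

Fix $b_1$ with $|b_1|=\rho$. Composing $P_{z,b_1}$ with a left inverse of $P_{0,b_1}$ gives $1+zC$ with $C$ compact. So $P_{z,b_1}$ is injective outside a discrete set of $z$. It is injective at $z=0$ and $z=1$. Hence there is a path of parameters $(z,b)$ from $(0,0)$, through $(0,b_1)$, to $(1,b_1)$, along which $P_{z,b}$ is injective. Make it stationary near its starting point.

Apply Proposition \ref{prop:approx} to the family parametrized by the ball $\{z=1,\ |b|\leq\rho\}$ with this path attached. We obtain structures $J_b$ on the ball, satisfying (1), and a path from $J_1$ to $J_{b_1}$. If the error is small enough, the path lies in $\CJ_k$ and the continuous map
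$$
\phi(b)=\Phi(D^-_{J_b}T_b)
$$
satisfies $|\phi(b)-b|\leq\rho/2$ on the ball.

By Brouwer's theorem $\phi$ has a zero. Since $T_b$ is invertible, this proves (3). On the sphere $|b|=\rho$, the map $\phi$ has no zeros and is homotopic to the inclusion in $K\setminus0$. Thus $J_b\in\CJ_k$ there, and
$$
Q_{J_b}\cong\operatorname{coker}(D^-_{J_b}T_b)\cong K/\C\phi(b).
$$
The resulting bundle is isomorphic to $\Theta_N$. After rescaling $b$, this proves (2).

Finally, $\Theta_N$ is associated with the principal bundle $\UU(N+1)\to S^{2N+1}$. Since $\pi_{2N}\UU(N+1)=0$, its clutching class generates $\pi_{2N}\UU(N)$, which is cyclic of order $N!$ by a theorem of Bott \cite{Bo}. For $N\geq2$ this group is non-zero and maps isomorphically to $\pi_{2N}\PGL_N(\C)$. So $P\Theta_N$ is non-trivial. A flat bundle over a simply connected space is trivial, and the last assertion follows.
\end{proof}

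\section{Go Theorems}

\subsection*{Near a K\"ahler structure}

\begin{proof}[Proof of Theorem \ref{thm:local}]
A non-zero Hamiltonian Killing field acts non-trivially on $PQ_{J_0}$, because $L^k$ is very ample. In this case there is no natural projectively flat connection, by \cite[Theorem 1]{GM}.

Assume now that there are no such fields. Let $\mathcal F\to\CJ_k$ be the principal $\mathrm{PU}(N)$-bundle of orthonormal bases of $Q_J$ modulo a common phase. Given $e\in\mathcal F$, let $s_1,\dots,s_N$ be the degree zero components of the basis. Consider the map $H=(s_a\bar s_b)$ from $M$ to the Hermitian matrices. For real polynomials $F_1,F_2,F_3$ on the space of Hermitian matrices, write $f_j=F_j\circ H$ and form
$$
\int_Mf_1\,\omega^n,\qquad
\int_Mf_1\,g_J(df_2,df_3)\,\omega^n,\qquad
\int_Mf_1\,\{f_2,f_3\}\,\omega^n .
$$
Using polynomials of degree at most $m$, we get a smooth map $I_m$ from $\mathcal F$ to a finite-dimensional representation of $\mathrm{PU}(N)$. It is $\mathrm{PU}(N)$-equivariant and $\Cont$-invariant.

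Fix $e_0$ over $J_0$. We claim that $I_m(e_0)$ has finite stabilizer for large $m$. The Lie algebras of the stabilizers decrease with $m$, so it suffices to show that an element $\xi$ lying in all of them is zero.

At $e_0$ the map $H$ is an embedding, since it determines the Kodaira embedding. By the first family of integrals, $\exp t\xi$ preserves the measure $H_*\omega^n$ and hence its support $H(M)$. It therefore induces a volume preserving flow on $M$. By the other two families and the density of polynomials, this flow preserves $g_{J_0}$ and $\omega$. It is Hamiltonian for the pulled back Fubini--Study form, so it has a fixed point. A Killing field with a zero on a compact K\"ahler manifold is Hamiltonian \cite{Fr}. Hence the flow is trivial. The Kodaira image is connected and spans the projective space, so $\xi=0$.

Fix such an $m$, and let $\Pi$ be a linear projection onto the tangent space to the orbit at $I_m(e_0)$. By the implicit function theorem, for each $J$ near $J_0$ the equation
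$$
\Pi\bigl(I_m(e)-I_m(e_0)\bigr)=0
$$
has a unique solution $e(J)$ near $e_0$ in the fiber over $J$, and it depends smoothly on $J$. Since $I_m$ is $\Cont$-invariant, the local action of $\Cont_0$ preserves this section. The section trivializes $PE$ and defines the required connection.
\end{proof}

\subsection*{Uniform vanishing}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We may assume that $\alpha<1$. Suppose that $J_i$ is bounded in $C^\alpha$, that $k_i\to\infty$, and that $\psi_i$ is an odd solution of $D_{J_i}\psi_i=0$ at level $k_i$ with $\max|\psi_i|=1$.

At each $x\in M$ choose Darboux coordinates in which $J_i(x)$ is standard. Since the $J_i$ are bounded, these charts can be taken with uniform bounds on all derivatives. Dilate them by $k_i^{1/2}$, and trivialize $L^{k_i}$ so that its connection form is the standard linear one. On balls of any fixed radius, $J_i\to J_{\rm st}$ in $C^\alpha$, uniformly in $x$. In a unitary frame that is a smooth function of $J$,
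$$
k_i^{-1/2}D_{J_i}=\mathcal D+\sum_\mu F^\mu(J_i)\nabla_\mu+\sum_\mu G^\mu(J_i)[\p_\mu J_i].
$$
Here $\mathcal D$ is the operator of the standard structure and prequantum bundle on $\C^n$. The functions $F^\mu$ and $G^\mu$ are smooth, $F^\mu(J_{\rm st})=0$, and the last sum is linear in the derivatives of $J_i$.

Write $C^{\alpha-1}$ for the Besov space $B^{\alpha-1}_{\infty,\infty}$. Since $2\alpha>1$, multiplication $C^\alpha\times C^{\alpha-1}\to C^{\alpha-1}$ is continuous \cite[Chapter 2]{BCD}. So the two sums tend to zero locally as operators from $C^\alpha$ to $C^{\alpha-1}$. The interior Schauder estimate for $D_0$ now gives, on the balls $B_1\subset B_3$ of radii $1$ and $3$ about $x$,
$$
\|\psi_i\|_{C^\alpha(B_1)}\leq C+o(1)\,\|\psi_i\|_{C^\alpha(B_3)} .
$$
The larger ball is covered by a bounded number of unit balls in charts at other points. The changes of chart, frame and trivialization have uniform bounds on $C^\alpha$. Taking the supremum over $x$, we can absorb the last term. Thus the $\psi_i$ are locally bounded in $C^\alpha$.

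Center the charts at maximum points of $|\psi_i|$. A subsequence converges locally uniformly to a bounded odd form $\psi\neq0$ on $\C^n$ with $\mathcal D\psi=0$. By the Bochner--Kodaira identity, $\|\mathcal D\zeta\|_{L^2}\geq c\|\zeta\|_{L^2}$ for odd $\zeta$, with $c>0$. But $\zeta=e^{-t\sqrt{1+|x|^2}}\psi$ satisfies $\|\mathcal D\zeta\|_{L^2}\leq t\|\zeta\|_{L^2}$. For $0<t<c$ this is a contradiction.
\end{proof}

\subsection*{Surfaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $k$ we have $N\geq2$, and $\CJ_k\neq\emptyset$ by Theorem \ref{thm:uniform}. Theorem \ref{thm:sphere} then proves (3), and with it (1) and (2) when $\dim M\geq4$.

Let $M$ be a surface of genus $g$, and take $k$ so large that $e=\deg L^k>2g$. Then $\CJ_k=\CJ$ and $N=e-g+1\geq2$. The sphere has no natural projectively flat connection, by \cite{GM}.

\emph{The torus.} The construction here is classical. The translations of $(M,J)$ of order dividing $N$ form a group canonically isomorphic to $H_1(M;\Z/N)$. Through the theta group, it acts projectively and irreducibly on $Q_J$ \cite{Mu}, and the action depends smoothly on $J$. Homomorphisms from a finite group to $\PGL_N(\C)$ are rigid up to conjugation, and an irreducible one has finite centralizer. So there is a unique connection on $PE$ for which this action is parallel, and it is flat. By uniqueness it is $\Cont$-invariant.

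\emph{Existence for $g\geq2$.} By \cite{EE}, the space $\CJ$ is a trivial principal $\mathit{Diff}_0(M)$-bundle over Teichm\"uller space. Fix a smooth section. Every $J$ is then the pull-back of a structure in the section by a unique $f_J\in\mathit{Diff}_0(M)$. Pushing the holomorphic bundle $L^k$ forward by $f_J$ gives a smooth map $\sigma$ from $\CJ$ to the relative Picard variety $\mathrm{Pic}^e$ over Teichm\"uller space.

The map $\sigma$ is constant on $\Cont_0$-orbits. Sending a section to its divisor identifies $PE$, equivariantly, with the pull-back of the bundle of complete linear systems over $\mathrm{Pic}^e$. Since $\CJ$ is contractible, $\sigma$ lifts to the universal cover of $\mathrm{Pic}^e$. The lift is still constant on orbits, because $\Cont_0$ is connected. The universal cover is contractible, and any trivialization over it gives a natural flat connection on $PE$.

\emph{Non-existence for $g\geq2$ and the full group.} Suppose that $PE$ has a $\Cont$-invariant flat connection, and use it to trivialize $PE$. Then $\Cont$ acts through a homomorphism $\varrho\colon\Cont\to\PGL_N(\C)$. As shown in \cite[Section 3]{GM}, its derivative is a representation of the Poisson algebra and vanishes on functions of mean zero. The constants act by scalars. Hence $\varrho$ is constant along smooth paths.

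Fix $J_0$, and represent $a\in H^1(M;\R)$ by a harmonic form. Let $L_a=(L,\nabla+2\pi ia)$, and let $\phi_a$ be the time-one map of the vector field $X$ with $i_X\omega=a$. Parallel transport along its trajectories identifies $\phi_a^*L_a$ with $L$. Therefore
$$
Q_{\phi_a^*J_0}\cong H^0\bigl((M,J_0),L_a^k\bigr).
$$
For an integral class $m$, a gauge transformation normalized at a base point identifies $L_a$ with $L_{a+m}$. So these spaces descend to a bundle $\mathcal E$ over the torus $H^1(M;\R)/H^1(M;\Z)$. The gluing maps are induced by elements of $\Cont$ depending smoothly on $a$. Their images under $\varrho$ are constant, so $P\mathcal E$ is flat and hence $\End\mathcal E$ is flat.

On the other hand, the index theorem for families gives $\operatorname{ch}\mathcal E=N-k^2\vartheta$, where $\vartheta$ is the class of the principal polarization. Thus
$$
\operatorname{ch}(\End\mathcal E)=N^2-k^4\vartheta^2 .
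$$
Since $\vartheta^2\neq0$ for $g\geq2$, the bundle $\End\mathcal E$ is not flat. This contradiction completes the proof.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:local} settles the local problem for K\"ahler quantization, and Theorem \ref{thm:main} settles the global problem for $\Spin^c$ quantization. One question lies between them.
\begin{itemize}
\item For which K\"ahler manifolds of complex dimension at least two is there a natural projectively flat connection over all the integrable structures?
\end{itemize}
By Matsusaka's theorem, at large levels $E$ is defined over all of them, so the mechanism of Section \ref{sec:nogo} is not available. The case of surfaces suggests that the answer depends on the topology of the moduli space of polarized manifolds.

The second question concerns the scale of the obstruction. The structures in Theorem \ref{thm:sphere} are close to $J_0$ in $C^{1/2}$, but our proof gives no useful control of their derivatives as $k$ grows.
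\begin{itemize}
\item Can the spheres be chosen with $|\nabla^mJ_b|\leq C_mk^{m/2}$ for all $m$, where the constants do not depend on $k$?
\end{itemize}
This would place the obstruction exactly at the scale of a quantum cell.

\end{document}
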